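\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\centerline{\Large \bf Clausius Inequalities for Spherically-Symmetric,}
\vskip 0.15cm
\centerline{\Large \bf Uniformly-Accelerated Reference Frames}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Huang and Sun found that a sphere of uniformly accelerated observers has a
Hawking-Unruh temperature $T_H$ but no first law, and that a common horizon
can exist only if the observers move outward. We show what replaces the first
law for a free scalar field of any mass $m>0$ in four or more spacetime
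dimensions. Let $S$ be the relative entropy of a coherent state in the region
covered by the frame, and $Q$ its boost energy. Then $T_HS\ge Q$ for outward
frames and $T_HS\le Q$ for inward frames, and the heat crossing the common
horizon is at most $T_HS$. We also obtain local bounds on $S$ from the other
side. Together they place the massive modular generator of a ball between the
massless parabola and the linear Rindler profile, as numerical work had
suggested, and they sharpen the Bekenstein bound of Hollands, Longo and
Morsella. The proof applies Furuta's operator inequality to evolution in the
Euclidean angle. It extends to spheres surrounding a Schwarzschild black hole.

\bigskip
\noindent PACS numbers 04.70.Dy, 04.62.+v
\end{abstract}

\section{Introduction}

A uniformly accelerated observer finds the Minkowski vacuum thermal
\cite{unruh}. For observers accelerating in one fixed direction, this comes
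with an exact law \cite{BW}: the entropy carried by a wave in the Rindler
wedge, defined as a relative entropy, equals its boost energy divided by the
temperature \cite{CLR,CGP}. The situation changes when the observers
accelerate radially. Huang and Sun \cite{HS} pointed out that the temperature
survives, that inward moving observers have no common horizon, and that the
usual arguments give no laws of thermodynamics. A gravitational entropy was
later computed for the outward frame \cite{hole}. The aim of this paper is to
find the relation between entropy, heat and temperature which does hold for
quantum matter in these frames.

The difficulty is that the vacuum is not a Gibbs state of the radial boost.
Its modular Hamiltonian in a ball of radius $R$ is local for the massless
field, with weight $(R^2-r^2)/2R$ \cite{HL,LM}. For the massive field there is
an implicit formula \cite{FG}, and Arias and Fondevila have recently given a
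spectral solution for an interval in two dimensions \cite{AF}. Numerical
studies \cite{EDTP,BCM,MT} indicate that the weight rises with the mass from
the parabola towards the Rindler value $R-r$. The best bound for a ball that we
know of is due to Hollands, Longo and Morsella \cite{HLM}, following
\cite{longo}: as an operator, the weight lies between $0$ and $R$. Their proof,
like the estimates of \cite{CMS}, compares nested regions.

We prove that this operator lies between $(R^2-r^2)/2R$ and $R-r$, on both
sides of the sphere and for every mass. The corresponding bounds on the entropy
hold for all smooth waves, including those which do not vanish on the sphere.
The Rindler bound is a Clausius inequality, and its direction is opposite for
the two kinds of frame distinguished in \cite{HS}.

The method is to build the reduced density matrix by Euclidean rotation about
the sphere. The generator of this rotation depends on the angle, a situation
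treated perturbatively in \cite{BP}. For a sphere the dependence turns out to
be monotone, and an inequality of Furuta \cite{furuta} then controls the
logarithm of the density matrix without any expansion.

Section {\bf 2} reviews the entropy of a wave and the accelerated frames, and
states the main result. Section {\bf 3} contains the proof and its
consequences. The last section gives conclusions and discussion. Spacetime has
dimension $d+1$ with $d\ge3$, we write $\gamma=(d-1)/2$, and
$\hbar=c=G_N=k_B=1$.

\section{Uniformly accelerated reference frames}

\subsection{Rindler frame and the entropy of a wave}

Let $\Phi$ be a real Klein-Gordon wave of mass $m>0$, with Schwartz Cauchy data
$(f,g)=(\Phi,\partial_t\Phi)$ at $t=0$. Put $\omega=(m^2-\nabla^2)^{1/2}$, and
let $(\cdot,\cdot)$ be the $L^2$ product. The one-particle norm and complex
structure are
\be\label{one}
\|\Phi\|^2=\tfrac12(f,\omega f)+\tfrac12(g,\omega^{-1}g),\qquad
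i(f,g)=(\omega^{-1}g,-\omega f).
\ee
For a spatial region $O$, let $S$ be the Araki relative entropy between the
coherent state $\Phi$ and the vacuum on the algebra of $O$. For the half space
$x>0$ one has $S=2\pi\int_{x>0}x\,T_{00}$ \cite{CLR,CGP}, which is the exact
law mentioned above.

Now let $O$ be a ball or its exterior, and let $\cL$ be the closure of the data
with compact support in $O$. This is a factorial standard subspace, and its
symplectic complement belongs to the complementary region \cite{araki,FG}.
Denote its modular conjugation by $J$ and its modular operator by
$\Delta=e^{-K}$. We use the following theorem of Ciolli, Longo and Ruzzi
(\cite{CLR}; see also \cite{HLM}): $S$ is the quadratic form, evaluated at
$\Phi$, of the closure of $iP_{\cL}\,i\log\Delta$, where
$P_{\cL}=(1+J\Delta^{1/2})(1-\Delta)^{-1}$.

We need this in a variational form. Since $J$ is antilinear and $JK=-KJ$,
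\be\label{Eop}
iP_{\cL}\,i\log\Delta=K\coth(K/2)\,E_-,\qquad
E_\pm=\frac{e^{K/2}\pm J}{2\cosh(K/2)}.
\ee
Here $E_+$ and $E_-$ are the real orthogonal projections onto $\cL$ and $i\cL$.
Multiplying them gives $E_\mp E_\pm=\tanh(K/2)E_\pm$, and hence
$E_-E_+E_-=\tanh^2(K/2)E_-$. Thus the operator (\ref{Eop}) equals
$2\,G(E_-E_+E_-)^{-1}E_-$, where
\be
G(y)=\frac{\sqrt y}{{\rm artanh}\sqrt y},\qquad G(0)=1,\quad G(1)=0 .
\ee
The function $G$ is continuous on $[0,1]$.

Let $\mathcal H_+$ be the real Hilbert space with product
$(f,f')_+=(f,\omega f')$. Let $\sfp$ and $\sfq$ be the projections in
$\mathcal H_+$ onto the closures of $C_c^\infty(O)$ and of
$\omega^{-1}C_c^\infty(O)$. The kernel of $\sfq$ consists of the functions
vanishing on $O$. If $\Phi$ is represented by the pair $(f,\omega^{-1}g)$, then
$E_+=\sfp\oplus\sfq$ and $E_-=\sfq\oplus\sfp$. Writing the form of $G^{-1}$ as
a Legendre transform, we get
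\be\label{leg}
S=\sup_w\,[\,2(f,w)-\sfm(w)\,]+\sup_u\,[\,2(g,u)-\sfn(u)\,],
\ee
where $u,w$ run over $C_c^\infty(O)$ and
\be\label{mn}
\sfn(u)=(u,G(\sfp\sfq\sfp)u)_+,\qquad
\sfm(w)=(\omega^{-1}w,G(\sfq\sfp\sfq)\,\omega^{-1}w)_+ .
\ee
The advantage of $\sfm$ and $\sfn$ is that they involve only bounded operators.

\subsection{Spherically symmetric frames}

The outward $(+)$ and inward $(-)$ spherical Rindler frames are given by
\be
t=\rho\sinh a\eta,\qquad r=R\pm\rho\cosh a\eta ,
\ee
and have temperature $T_H=a/2\pi$ \cite{HS}. They cover the domains of
dependence of $O_+=\{r>R\}$ and $O_-=\{r<R\}$. The outward observers share the
horizon $r=R+t$. The second frame studied in \cite{HS} has the world lines
$t=a^{-1}\sinh aT$, $r=R_0+a^{-1}(\cosh aT-1)$. When $R_0>1/a$, so that a
common horizon exists at $t=0$, these are outward hyperbolae with
$R=R_0-1/a$. They need no separate treatment.

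We use the energy density of the radial field $r^\gamma\Phi$,
\be\label{e}
e=\frac12\Big[g^2+\Big(\partial_rf+\frac{\gamma f}{r}\Big)^2+|\nabla_\perp f|^2
+\Big(m^2+\frac{\gamma(\gamma-1)}{r^2}\Big)f^2\Big],
\ee
where $\nabla_\perp$ is the tangential gradient. It is non-negative, and it
differs from the canonical $T_{00}$ by the divergence
$\frac\gamma2\nabla\cdot({\bf x}f^2/r^2)$. The boost energy of the frame at
$\eta=0$, and its counterpart with the parabolic weight, are
\be
Q_\pm=a\int_{O_\pm}|r-R|\,e\,d^dx,\qquad
\Sigma_\pm=2\pi\int_{O_\pm}\frac{|r^2-R^2|}{2R}\,e\,d^dx .
\ee
Let $S_\pm$ be the entropy of the wave in $O_\pm$.

\medskip\noindent{\bf Theorem.} {\it For $d\ge3$, every $m>0$ and every wave
with Schwartz Cauchy data,}
\be\label{main}
\frac{Q_+}{T_H}\le S_+\le\Sigma_+,\qquad\qquad
\Sigma_-\le S_-\le\frac{Q_-}{T_H}.
\ee

\medskip
The two weights differ by $(r-R)^2/2R$. Hence (\ref{main}) fixes the entropy of
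a wave supported in $|r-R|<\epsilon$ up to a relative error $\epsilon/2R$,
uniformly in the mass. At $m=0$ the known formula \cite{LM} reads
$S_-=\Sigma_-$.

\section{Thermodynamic Properties of Spherically Symmetric Reference Frames}

\subsection{Evolution in the Euclidean angle}

We first prove a comparison principle on a strip. Let $\cJ$ be an open
interval, and let $W(s,\theta)$ be a positive function on $\cJ\times[0,\pi]$,
with $W$ and $1/W$ locally bounded. For $u\in C_c^\infty(\cJ)$ put
\be
|u|^2=\int u^2ds,\qquad h_\theta(u)=\int\big(u_s^2+W(s,\theta)u^2\big)ds,
\ee
and assume that $h_\theta(u)$ is continuous in $\theta$. Let $\cK$ be the
completion of $C_c^\infty(\cJ\times[0,\pi])$ in the energy
\be\label{strip}
\cE(U)=\int_0^\pi\big(|U_\theta|^2+h_\theta(U)\big)d\theta .
\ee
Let $\cK_0$, $\cK_\pi$ and $\cK_{0\pi}$ be the closures of the test functions
vanishing at $\theta=0$, at $\theta=\pi$, and at both. Let $\sfp$ project onto
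$\cK_\pi\ominus\cK_{0\pi}$ and $\sfq$ onto $\cK\ominus\cK_0$.

Given $u,w\in C_c^\infty(\cJ)$, choose $U\in\cK_\pi$ with trace $u$ at
$\theta=0$, and let $v$ be the vector representing the functional
$U'\mapsto\int wU'(s,0)\,ds$. Define
\be\label{mn2}
\sfn(u)=\langle\sfp U,G(\sfp\sfq\sfp)\sfp U\rangle,\qquad
\sfm(w)=\langle\sfq v,G(\sfq\sfp\sfq)\sfq v\rangle ,
\ee
and $h_0^*(w)=\sup_u[\,2\int wu\,ds-h_0(u)]$. In the applications these forms
will coincide with (\ref{mn}).

\medskip\noindent{\bf Lemma.} {\it If $W$ is non-decreasing in $\theta$, then
\be\label{lem}
\pi\,\sfn(u)\le|u|^2,\qquad \pi\,\sfm(w)\le h_0^*(w).
\ee
If $W$ is non-increasing in $\theta$, both inequalities are reversed.}

\medskip\noindent{\it Proof. Step 1: an operator inequality.}
A special case of Furuta's theorem \cite{furuta} states that, for bounded
operators $A\ge B\ge0$ and all $\alpha,\beta>0$,
\be
(B^{\beta/2}A^\alpha B^{\beta/2})^{\frac\beta{\alpha+\beta}}\ge B^\beta,\qquad
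A^\beta\ge(A^{\beta/2}B^\alpha A^{\beta/2})^{\frac\beta{\alpha+\beta}} .
\ee
Let $H$ and $H'$ be non-negative self-adjoint operators, ordered as quadratic
forms. Take $A$ and $B$ to be the larger and the smaller of $(1+H/k)^{-1}$ and
$(1+H'/k)^{-1}$, and replace $\alpha,\beta$ by $k\alpha,k\beta$. As
$k\to\infty$ the powers converge in norm to exponentials. Since the logarithm
is operator monotone, we obtain
\be\label{chaotic}
H'\ge H\quad\Longrightarrow\quad
-\log\big(e^{-\beta H/2}e^{-\alpha H'}e^{-\beta H/2}\big)\ge(\alpha+\beta)H ,
\ee
and the same statement with both inequalities reversed. For bounded $H,H'$ this
is the known ``chaotic order'' form of Furuta's inequality \cite{ando}, and the
limiting argument is Uchiyama's \cite{uchi}.

Now let $0\le H_1\le\dots\le H_k$ and $\epsilon=\pi/k$. Put $\varrho_{k+1}=1$ and
$\varrho_i=e^{-\epsilon H_i}\varrho_{i+1}e^{-\epsilon H_i}$, and write
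$\varrho_i=\exp[-2\epsilon(k-i+1)K_i]$. Then $K_i\ge0$ and $K_k=H_k$. If
$K_{i+1}\ge H_{i+1}$, then $K_{i+1}\ge H_i$, and (\ref{chaotic}) gives
$K_i\ge H_i$. By induction,
\be\label{ordered}
-\log\varrho_1\ge2\pi H_1 .
\ee
For a non-increasing sequence the same induction gives the reverse inequality.

\smallskip\noindent{\it Step 2: finitely many oscillators.}
Restrict the fields to take values in a finite-dimensional space
$E\subset C_c^\infty(\cJ)$. For $u\in E$ define
\[
\Lambda_N(u)=\min_{U(0)=u}\cE(U),\qquad
\Lambda_D(u)=\min_{U(0)=u,\ U(\pi)=0}\cE(U).
\]
The trace at $\theta=0$ identifies the range of $\sfp$ with $(E,\Lambda_D)$ and
the range of $\sfq$ with $(E,\Lambda_N)$. Under this identification $\sfq$ acts
between the two ranges as the identity map of $E$. So $\sfp\sfq\sfp$ and
$\sfq\sfp\sfq$ both become the matrix $C=\Lambda_D^{-1}\Lambda_N$, and
\be\label{matrix}
\sfn=\Lambda_D\,G(C),\qquad\sfm=G(C)\,\Lambda_N^{-1}.
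\ee
These matrices depend continuously on the family $h_\theta$ in the uniform
norm. We may therefore replace $h_\theta$ by its value at the left end of each
of $k$ equal intervals, and let $k\to\infty$ afterwards.

Let $H_i=\frac12(|\Pi|^2+h_{(i-1)\epsilon}(x))$ on $L^2(E)$, where $\Pi$ is the
momentum conjugate to $x\in E$. Each $e^{-\epsilon H_i}$ has a Mehler kernel,
proportional to the exponential of minus the classical action. Gaussian
integration over the intermediate points minimizes the total action. Splitting
the path into parts even and odd about its midpoint, we find
\be
\varrho_1(x,y)\propto
\exp\big[-\tfrac14\Lambda_N(x+y)-\tfrac14\Lambda_D(x-y)\big].
\ee
We have $0<\Lambda_N<\Lambda_D$. Indeed, equality at some $u\ne0$ would give a
non-zero solution of a linear second-order equation with
$U(\pi)=U_\theta(\pi)=0$. So there are linear coordinates on $E$ in which
$\Lambda_N={\rm diag}(\tanh c_i)$ and $\Lambda_D={\rm diag}(\coth c_i)$, with
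$c_i>0$. This is the usual diagonalization of a Gaussian density matrix
\cite{CH}. Mehler's formula and (\ref{matrix}) now give
\[
-\log\varrho_1=\sum_ic_i(x_i^2+\Pi_i^2)+{\rm const},\qquad
\sfn(u)=\sum_i\frac{u_i^2}{c_i},\qquad \sfm(w)=\sum_i\frac{w_i^2}{c_i}.
\]
Evaluate (\ref{ordered}) in a fixed Gaussian state displaced by
$\lambda(x,\xi)$ in phase space, divide by $\lambda^2$, and let
$\lambda\to\infty$. The constant drops out, leaving
\[
\sum_ic_ix_i^2\ge\pi h_0(x),\qquad\sum_ic_i\xi_i^2\ge\pi|\xi|^2 .
\]
Passing to the dual quadratic forms gives (\ref{lem}) on $E$. The reversed case
is identical.

\smallskip\noindent{\it Step 3: the continuum.}
Choose increasing finite-dimensional spaces $E_n\subset C_c^\infty(\cJ)$ with
$u\in E_1$, such that every test function is an $H^1$ limit of elements of
$\bigcup E_n$ with supports in a fixed compact set. The $E_n$-valued fields
define increasing subspaces of $\cK$, $\cK_0$, $\cK_\pi$ and $\cK_{0\pi}$, with
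dense unions. Their projections converge strongly, and therefore so do $\sfp$,
$\sfq$, $G(\sfp\sfq\sfp)$ and $G(\sfq\sfp\sfq)$. In (\ref{mn2}) we can use the
same $v$ and the same $U=(1-\theta/\pi)u$ for all $n$. Thus $\sfn(u)$ and
$\sfm(w)$ converge. So does $h_0^*(w)$, and the Lemma follows. $\Box$

\subsection{Partial waves and the parabolic bounds}

The projection onto a normalized real spherical harmonic $Y$ commutes with
$\omega$ and preserves $C_c^\infty(O_\pm)$. Hence $S_\pm$ is a sum over
harmonics, as are $Q_\pm$ and $\Sigma_\pm$. We use the standard radial
reduction, applied to the massless modular Hamiltonian in \cite{HV}. For
$(f,g)=r^{-\gamma}(\psi,\chi)Y$ with angular momentum $\ell$,
\be\label{V}
\omega^2=-\partial_r^2+V,\qquad V=m^2+\frac\mu{r^2},\qquad
\mu=(\ell+\gamma)(\ell+\gamma-1),
\ee
and $e\,d^dx$ integrates over the angles to
$\frac12(\chi^2+\psi_r^2+V\psi^2)dr$. The assumption $d\ge3$ ensures that
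$\mu\ge0$.

Let $I$ be the interval $(0,R)$ or $(R,\infty)$ that describes the region, and
let $I'$ be the other one. Let $\cK$ be the space of $H^1$ functions on the
Euclidean quadrant $r>0$, $\tau>0$ which vanish at $r=0$, with energy
\be\label{quad}
\cE(U)=\iint\big(U_r^2+U_\tau^2+VU^2\big)\,dr\,d\tau .
\ee
By Hardy's inequality this norm is equivalent to the $H^1$ norm. Let $\cK_0$,
$\cK_\pi$ and $\cK_{0\pi}$ consist of the fields whose trace vanishes on $I$,
on $I'$, and on both. Points of the plane have zero capacity. So in each of the
four spaces, the smooth functions with compact support avoiding the axis and
the point $(R,0)$ are dense.

The map $\psi\mapsto e^{-\tau\omega}\psi$ is an isometry from this sector of
$\mathcal H_+$ onto $\cK\ominus\cK_{0\pi}$. It carries the projections
$\sfp,\sfq$ of section 2.1 to the projections onto $\cK_\pi\ominus\cK_{0\pi}$
and $\cK\ominus\cK_0$. Therefore the forms (\ref{mn}) are given by (\ref{mn2}).

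Let $z=r+i\tau$, and take conformal coordinates $(s,\theta)$ in which $I$ lies
on $\theta=0$ and $I'$ on $\theta=\pi$. The energy takes the form
(\ref{strip}), with $W=|\partial_sz|^2V$. Writing $b(r)$ for $|\partial_sz|$ on
$I$, we have
\be\label{hb}
|u|^2=\int_I\frac{u^2}{b}\,dr,\qquad h_0(u)=\int_Ib\,(u_r^2+Vu^2)\,dr .
\ee
If (\ref{lem}) holds, then (\ref{leg}) gives
\be\label{conv}
S\ge\pi\int_Ib\,(\chi^2+\psi_r^2+V\psi^2)\,dr ,
\ee
and the reverse of (\ref{lem}) gives the reverse of (\ref{conv}).

For the $\chi$ term this is immediate. For the $\psi$ term, let $\mathcal V$ be
the completion of $C_c^\infty(I)$ under $h_0$. Then $h_0^*$ is the squared norm
of the dual space, in which $C_c^\infty(I)$ is dense because
$\mathcal V\subset L^2_{\rm loc}$. So the Legendre transform of $h_0^*$ equals
$h_0$ on $\mathcal V$. Finally, $\psi|_I$ belongs to $\mathcal V$. At $r=R$ our
weights $b$ vanish linearly, so a logarithmic cutoff costs arbitrarily little.
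At $r=0$ one has $\psi=O(r)$, and at infinity $\psi$ decays rapidly.

We first use the bipolar coordinates
\be
z=R\tanh\frac{s+i\theta}2,\qquad s>0,\quad0\le\theta\le\pi .
\ee
Here $|\partial_sz|=R/(\cosh s+\cos\theta)$ and
$r=R\sinh s/(\cosh s+\cos\theta)$, so
\be
W=\frac\mu{\sinh^2s}+\frac{m^2R^2}{(\cosh s+\cos\theta)^2}.
\ee
This increases with $\theta$. The edge $\theta=0$ is $(0,R)$, the edge
$\theta=\pi$ is $(R,\infty)$, and on both of them
$|\partial_sz|=|r^2-R^2|/2R$. The Lemma gives $S_-\ge\Sigma_-$. Replacing
$\theta$ by $\pi-\theta$ reverses the monotonicity and gives $S_+\le\Sigma_+$.

\subsection{The Clausius inequalities}

Now we use the Euclidean version of the accelerated frames themselves,
\be
r=R\pm e^s\cos\theta,\qquad\tau=e^s\sin\theta,\qquad
W=e^{2s}\,V(R\pm e^s\cos\theta),
\ee
for which $b=|r-R|$. Set $V=+\infty$ for $r\le0$. Then $V$ is non-increasing on
the whole real line. In the outward frame, rotation carries each point towards
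the centre, so $W$ is non-decreasing in $\theta$. In the inward frame it is
non-increasing. This is the origin of the two signs.

The Lemma does not apply directly, because $W$ takes infinite values. It does
apply on the half plane $\tau>0$ with the potential $V_j=\min(V,j)$, $j>m^2$.
In the outward case $V_j=V$ on $I$ for large $j$. In the inward case the form
$h_0$ for $V_j$ is defined on the larger interval $(-\infty,R)$ and is at most
(\ref{hb}) on $C_c^\infty(I)$, so its dual is at least $h_0^*$. Thus the forms
$\sfn_j,\sfm_j$ obey (\ref{lem}) in the outward case and its reverse in the
inward case, with the right-hand sides computed from (\ref{hb}).

It remains to let $j\to\infty$. Put
\[
\Omega=\{(z,\lambda):\ \tau>0,\ m^2<\lambda<V(r)\},\qquad
\cG=H^1(\tau>0)\oplus L^2(\Omega),
\]
with squared norm $\iint(|\nabla U|^2+m^2U^2)$ on the first summand. Consider
the closed subspaces
\[
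\cG_j=\{(U,Z)\in\cG:\ Z(z,\lambda)=U(z)\ \text{for}\ \lambda<j\}.
\]
Each $\cG_j$ is the orthogonal sum of a copy of the energy space for $V_j$ and
of $L^2(\Omega\cap\{\lambda>j\})$. The $\cG_j$ decrease. Their intersection is
a copy of $\{U\in H^1:\iint VU^2<\infty\}$, which is the space $\cK$ of
(\ref{quad}).

Imposing vanishing trace on $U$ at $\theta=0$, at $\theta=\pi$, or at both,
gives three more decreasing sequences, with intersections $\cK_0$, $\cK_\pi$
and $\cK_{0\pi}$. For fixed $j$ the extra $L^2$ summand belongs to all four
spaces, so it cancels in $\sfp$ and $\sfq$. Projections onto decreasing
subspaces converge strongly. In (\ref{mn2}) we may use one $U\in\cK_\pi$ and
one $v\in\cG$ for all $j$. Hence $\sfn_j(u)\to\sfn(u)$ and
$\sfm_j(w)\to\sfm(w)$.

Eq.(\ref{conv}) and its reverse, summed over harmonics, now give
$S_+\ge Q_+/T_H$ and $S_-\le Q_-/T_H$. This completes the proof of the Theorem.
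$\Box$

\medskip
Two consequences can be compared directly with earlier work. From now on let
$K$ belong to the ball. The exterior has the same $J$ and the generator $-K$.
The sum of the two operators (\ref{Eop}) is $K\coth(K/2)$ plus a bounded
operator, and their difference is $K$. Since both entropies are finite by
(\ref{main}), $\Phi$ lies in the form domain of $|K|$, and
\be\label{diff}
S_--S_+=\langle\Phi,K\Phi\rangle .
\ee
For $\Phi=(0,g)$ write this as $\frac12(g,Mg)$. The operator $M$ is the one
denoted $M_-$ and computed numerically in \cite{BCM}. The Theorem gives
\be\label{M}
2\pi\,\frac{R^2-r^2}{2R}\ \le\ M\ \le\ 2\pi(R-r)
\ee
as quadratic forms on all Schwartz functions. In this normalization the result
of \cite{HLM} is $0\le M\le2\pi R$, on functions supported in the ball.

Second, $R-r\le R$ and $e\ge0$. Integrating the divergence term in $e$, we
obtain for every wave
\be\label{bek}
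S_-\le2\pi R\int_{r<R}T_{00}\,d^dx+\pi\gamma\oint_{r=R}f^2\,dA .
\ee
In \cite{HLM} the boundary term in this Bekenstein bound is defined by a
variational problem, whose estimation is left open. Eq.(\ref{bek}) provides an
explicit boundary term for balls, independent of the mass.

\subsection{Hawking-Unruh temperature without a first law}

We next show that the Clausius inequalities cannot be turned into equalities.
Let
\[
\delta_+=S_+-Q_+/T_H,\qquad \delta_-=Q_-/T_H-S_-
\]
be the two defects. Each is a sum of non-negative contributions from $f$ and
from $g$. Since $K$ is complex linear and $i(f,0)=(0,-\omega f)$,
Eqs.(\ref{diff}) and (\ref{M}) bound $\langle\Phi,K\Phi\rangle$ for
$\Phi=(f,0)$ by $\pi\int(R-r)(\omega f)^2d^dx$. In each partial wave
$\int(\omega\psi)^2dr=\int(\psi_r^2+V\psi^2)dr$, so the terms proportional to
$R$ cancel and
\[
\delta_++\delta_-\ge\pi\sum_YN(0),\qquad
N(\tau)=\int_0^\infty r\,(U_\tau^2-U_r^2-VU^2)\,dr,
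\]
where $U=e^{-\tau\omega}\psi$. We have $U_{\tau\tau}=-U_{rr}+VU$, and
$U=O(r^{\ell+\gamma})$ at the axis. Integration by parts gives
$N'=2\int U_\tau U_r\,dr$ and then
$N''=U_r^2|_{r=0}+2\mu\int U^2r^{-3}dr$. Both $N$ and $N'$ decay exponentially,
so
\be\label{strict}
\delta_++\delta_-\ge\pi\sum_Y\int_0^\infty\tau\,
\Big[U_r^2\big|_{r=0}+2\mu\int_0^\infty\frac{U^2}{r^3}\,dr\Big]d\tau .
\ee
The right side is positive unless $f=0$. For $\mu>0$ this is clear. For $\mu=0$
it follows from unique continuation, since otherwise $U$ and $U_r$ would both
vanish on the axis. If the wave is supported in one of the two regions, the
defect of the other region is zero. Thus {\it the relation $Q=T_HS$ fails for
every wave supported in the region with $f\ne0$}.

The inequalities also control the heat that crosses the light cones $t=\lambda$,
$r=R\pm\lambda$. Define
\be
\mathcal Q_\pm=a\int\lambda\,d\lambda\oint
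\big[\partial_\lambda(r^\gamma\Phi)\big]^2d\Omega_{d-1},
\ee
with $\lambda>0$ on the outgoing cone and $0<\lambda<R$ on the ingoing one. For
a partial wave $\psi(t,r)$ put $x=\pm(r-R)$ and
$\jmath=\frac x2(\psi_t^2+\psi_x^2+V\psi^2)+t\psi_t\psi_x$. The field equation
gives
\[
\partial_t\jmath=\partial_x\Big[x\psi_t\psi_x
+\frac t2(\psi_t^2+\psi_x^2-V\psi^2)\Big]+\frac t2\,(\partial_xV)\,\psi^2 .
\]
Integrating over $x>t$ and $r>0$, we find for $t\ge0$
\be\label{flux}
\frac d{dt}\int\jmath\,dx=-t\,(\psi_t+\psi_x)^2\big|_{x=t}
+\frac t2\int(\partial_xV)\,\psi^2dx+\mathcal B .
\ee
In the outward case $\mathcal B=0$, $\partial_xV\le0$ and $\jmath\ge0$. In the
inward case $\mathcal B=\frac t2\psi_x^2|_{r=0}\ge0$, $\partial_xV\ge0$, and
$\int\jmath\,dx$ tends to zero as $t\to R$. Integrating (\ref{flux}) in time,
summing over harmonics and using the Theorem, we get
\be\label{heat}
\mathcal Q_+\le Q_+\le T_HS_+,\qquad\qquad T_HS_-\le Q_-\le\mathcal Q_- .
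\ee
The heat absorbed by the common horizon is therefore at most $T_H$ times the
entropy outside it. The ingoing cone, which is not a horizon, obeys the
opposite inequality.

\subsection{Observers outside a black hole}

The Lemma needs only monotonicity, so it also applies in curved spacetime. Take
the four-dimensional Schwarzschild black hole with horizon radius $r_h$ and
surface gravity $\kappa=1/2r_h$. The Hartle-Hawking state is the pure Gaussian
state (\ref{one}) on the complete Kruskal slice $t=0$, with $\omega$ the
Dirichlet-to-Neumann map of half of the Euclidean manifold \cite{HH}.

Let $O$ be the exterior of a sphere $r=R\ge r_h$, and consider smooth compactly
supported data. The subspace $\cL$ is standard, because a Euclidean solution
whose Cauchy data vanish on an open part of the slice is zero. It is factorial,
because no non-zero data in $H^{1/2}_{\rm loc}\oplus H^{-1/2}_{\rm loc}$ are
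supported on a sphere. So (\ref{leg}) holds.

Let $x$ be the tortoise coordinate and $z=e^{\kappa(x+i\tau)}$ the Euclidean
Kruskal coordinate, so that $|z|^2=(r/r_h-1)e^{r/r_h}$. A partial wave of
$r\Phi$ has the energy (\ref{quad}) on the half plane ${\rm Im}\,z>0$, with the
potential replaced by
\be
\widetilde V=\frac{4r_h^3}{r}\,e^{-r/r_h}
\Big(m^2+\frac{\ell(\ell+1)}{r^2}+\frac{r_h}{r^3}\Big).
\ee
This is a smooth positive decreasing function of $|z|$. The sphere sits at a
real point $z_0\ge0$. In the coordinates $z=z_0+e^{s+i\theta}$, the modulus
$|z|$ is non-increasing in $\theta$, so $W=e^{2s}\widetilde V$ is
non-decreasing. The Lemma applies directly, and the argument of section 3.2
gives (\ref{conv}) with $b=z-z_0$. In terms of $x$, with $x_0$ its value on the
sphere, this reads
\be\label{bh}
S\ge\frac{2\pi}\kappa\sum_Y\int_{x_0}^\infty\big(1-e^{-\kappa(x-x_0)}\big)\,
\frac12\big(\psi_t^2+\psi_x^2+\kappa^2|z|^2\widetilde V\psi^2\big)\,dx .
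\ee
The weight is the one found by Borchers and Yngvason \cite{BY} for a half line
in a thermal two-dimensional conformal theory. When the sphere is the horizon,
$z_0=0$ and $W$ does not depend on $\theta$. Both directions of the Lemma then
apply, and we recover the exact law $S=E/T_H$, with $E$ the Killing energy and
$T_H=\kappa/2\pi$.

\section{Conclusions and Discussion}

For a free scalar field, the Hawking-Unruh temperature of a spherically
symmetric accelerated frame has a thermodynamic role even though there is no
first law. It relates entropy and heat by the inequalities (\ref{main}) and
(\ref{heat}). Their direction is decided by whether Euclidean rotation moves
the observers up or down the centrifugal barrier, and it separates the outward
frames, which have a common horizon, from the inward ones. No gravitational
field equation is needed. Eq.(\ref{strict}) turns the absence of a first law,
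argued in \cite{HS}, into a quantitative statement, while the black hole
example shows equality returning at a Killing horizon.

Some questions are not settled here. The numerical results \cite{BCM,MT}
suggest that the upper bound in (\ref{M}) is approached as $m\to\infty$, and we
have not proved this. Our argument for the Clausius inequalities requires
$d\ge3$, since in lower dimensions the lowest partial wave has no monotone
potential of the form (\ref{V}). It also uses spherical symmetry, whereas the
weaker bound of \cite{HLM} holds for regions of any shape. Finally, Step 1 of
the Lemma does not require quadratic Hamiltonians, and a positive quartic
coupling is monotone in the same direction as the centrifugal term. An
extension to interacting fields would have to control the additive constant
which we removed by using coherent states.

\end{document}
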